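\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cnj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Families of free plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free curves, Logarithmic sheaves, Pencils of curves, Equisingular families}
\subjclass[2020]{14H50, 14C21, 14H10, 32S22}

\begin{abstract}
We bound the number of parameters of a free curve of degree $d$ in the complex projective plane. If the singularities are quasi-homogeneous and at most $s$ of them have log canonical threshold less than $1/2$, this number is at most $(s+\frac52)d+7$, however many other singular points there are. For fixed $s\ge1$, the least degree of such a free curve containing a general curve of degree $n$ is therefore of order $n^2$. A linear bound also holds for the curves made of members of a generically smooth pencil and containing all its singular members. In positive characteristic there are families of quadratic dimension.
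\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, except in the last example. Let $S=\C[x,y,z]$ and let $E$ be the Euler derivation. For a reduced curve $D=\{F=0\}$ of degree $d$, let $J(F)\subset S$ be the ideal of the partial derivatives of $F$, and let $\cT_D$ be the kernel of $\nabla F:\sO_{\p^2}^3\to\sO_{\p^2}(d-1)$. The following notion is due to Saito \cite{Sa2}.

\begin{dfn}
The curve $D$ is \textit{free with exponents} $(a,b)$, where $a\le b$, if $\cT_D\simeq\sO_{\p^2}(-a)\oplus\sO_{\p^2}(-b)$. Then $a+b=d-1$, and the derivations killing $F$ have a basis $\theta_a,\theta_b$ of degrees $a$ and $b$.
\end{dfn}

Vall\`es \cite{V} starts from the observation that free curves are hard to find. Following a suggestion of Artal and Cogolludo, he produces some as unions of members of a pencil; see \cite{D,DGI} for later developments. His criterion requires the Jacobian ideal to be a local complete intersection, that is, the singularities to be quasi-homogeneous.

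Here we ask how rare free curves really are. Curves of degree $d$ depend on $d(d+3)/2$ parameters, and the free ones form an open subset of each stratum of constant Tjurina number \cite[Theorem 3.7]{DIM}. They have no deformations that keep the analytic types of their singularities, apart from projective transformations (see \cite{Se,DS}). So their moduli are bounded by the sum of the local moduli of the singular points. A priori this sum is of order $d^2$, even when all the multiplicities are at most four.

\begin{dfn}
A singular point is \textit{elliptic} if it is an ordinary quadruple point, or if it consists of three smooth branches that are pairwise simply tangent. It is \textit{mild} if it is simple (of type $A$, $D$, $E$) or elliptic.
\end{dfn}

The mild points are the quasi-homogeneous points of log canonical threshold at least $1/2$. The threshold equals $1/2$ at the elliptic ones, and each of these has one modulus.

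Our main result (theorem \ref{main}) says that on any free curve the elliptic points contribute, all together, fewer than $5d/2$ moduli. In particular, an irreducible family $V$ of free curves with quasi-homogeneous singularities satisfies
$$\dim V\le \tfrac52 d+7+\sum_{p\ \mathrm{not\ mild}}(r_p-1),$$
where $r_p$ is the number of branches at $p$. This gives the order of magnitude of the degree needed to complete a general curve to a free one with quasi-homogeneous singularities, boundedly many of which are not mild (corollary \ref{completion}).

The curves of Artal, Cogolludo and Vall\`es may have many points that are not mild. We bound their moduli by another method (theorem \ref{pencil}). To apply this bound to every free union of members in the setting of \cite{V}, we show that such a union contains all the singular members (theorem \ref{three}). For three members of degree at least five, this is left open in \cite{V}.

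We fall short of a linear bound for all free curves, which we state as a conjecture. Nor do our results decide Terao's conjecture. It is known for at most twenty complex lines \cite{AS} and fails over $\mathbb F_{121}$ \cite{Ts}.

\section{Deformations of a free curve}

\subsection{Generalities and notations}
A \textit{family} is an irreducible locally closed subvariety $V\subset\p(S_d)$ whose points are reduced curves. Let $D=\{F=0\}$ be a general point of $V$. We choose coordinates so that no singular point of $D$ lies on $z=0$, and we trivialize $\sO_{\p^2}(1)$ by $z$. Let $\Sigma$ be the finite scheme defined by $J(F)$. Its local ring $\sO_{\Sigma,p}$ is the Tjurina algebra of $D$ at $p$.

The tangent space $T_DV$ is a subspace of $S_d/\C F$. Restriction gives a map
$$\kappa_p:T_DV\longrightarrow\sO_{\Sigma,p},$$
whose rank we denote by $e_p$. If $p$ is quasi-homogeneous, then $\sO_{\Sigma,p}$ is a complete intersection and its socle is a line.

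\begin{lem}\label{local}
If $p$ is quasi-homogeneous then $e_p\le r_p-1$. If $p$ is simple then $e_p=0$. If $p$ is elliptic then the image of $\kappa_p$ lies in the socle.
\end{lem}

\begin{proof}
We replace $V$ by an \'etale cover of an open subset. We may then assume that $p$ extends to a section along which the topological type and the Tjurina number are constant. By \cite{Sa1} all the germs along this section are quasi-homogeneous. Each is therefore contact equivalent to a normal form
$$f_0=x^{\epsilon}y^{\epsilon'}\prod_{i=1}^{m}(y^u-c_ix^v),\qquad \epsilon,\epsilon'\in\{0,1\},\quad \gcd(u,v)=1,\quad c_1=1,\quad 1\le m\le r_p.$$

Translate the section to the origin and take jets of a large order. This gives a morphism from $V$ to a jet space, on which an algebraic group $K$ of contact equivalences acts. There are countably many choices of exponents in $f_0$. For one of them, with parameter space $\Lambda\subset\C^{m-1}$, the fibre product of $V$ and $K\times\Lambda$ over the jet space dominates $V$.

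By generic smoothness, every tangent vector at a general point of $V$ lifts to $K\times\Lambda$. The vectors tangent to a $K$-orbit, and those coming from translations, belong to the Tjurina ideal. Hence, up to an isomorphism of algebras and multiplication by a unit, the image of $\kappa_p$ lies in the span of the $\partial f_0/\partial c_i$ for $i\ge2$. This proves the first assertion.

For a simple point we can use a normal form without parameter. For an elliptic point we can use
$$xy(y-x)(y-cx)\qquad\text{or}\qquad y(y-x^2)(y-cx^2).$$
If $f_0$ has weight $1$, the weights of $x$ and $y$ add up to $1/2$ in both cases. The socle is then the part of weight $1$, and it contains $\partial f_0/\partial c$.
\end{proof}

\subsection{Two residue relations}
From now on $D$ is free, so we have a resolution
\begin{equation}\label{res}
0\to S(1-d-a)\oplus S(1-d-b)\xrightarrow{(\theta_a,\theta_b)}S(1-d)^3\xrightarrow{\nabla F}S\to S/J(F)\to0.
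\end{equation}
In particular $J(F)$ is saturated. Since $\dim J(F)_d\le9$ and $F\in J(F)_d$, we get
\begin{equation}\label{kernel}
\dim\bigcap_p\ker\kappa_p\le8.
\end{equation}

Dualizing \eqref{res} gives a presentation of $\omega_\Sigma=\mathcal Ext^2(\sO_\Sigma,\omega_{\p^2})$:
$$\sO_{\p^2}(d-4)^3\longrightarrow\sO_{\p^2}(d+a-4)\oplus\sO_{\p^2}(d+b-4)\xrightarrow{(\eta_a,\eta_b)}\omega_\Sigma\longrightarrow0.$$
Thus $\eta_a$ and $\eta_b$ generate $\omega_\Sigma$, and for every linear form $\ell$ we have
\begin{equation}\label{rel}
\theta_a(\ell)\eta_a+\theta_b(\ell)\eta_b=0.
\end{equation}
Let $\Tr=\sum_p\Tr_p$ be the trace map
$$\HH^0(\omega_\Sigma)=\Ext^2(\sO_\Sigma,\omega_{\p^2})\longrightarrow\Ext^2(\sO_{\p^2},\omega_{\p^2})=\C.$$
By duality, $(h,\eta)\mapsto\Tr_p(h\eta)$ is a perfect pairing between $\sO_{\Sigma,p}$ and $\omega_{\Sigma,p}$.

\begin{lem}\label{residue}
For $G\in S_d$, $u\in S_{a-4}$ and $u'\in S_{b-4}$ we have
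$$\Tr(uG\eta_a)=\Tr(u'G\eta_b)=0.$$
\end{lem}

\begin{proof}
By construction, these two sections of $\omega_\Sigma$ are obtained by sheafifying classes of degree zero in $\Ext^2_S(S/J(F),S(-3))$. Sheafification commutes with pulling back along $S\to S/J(F)$. So their traces come from $\Ext^2_S(S,S(-3))$, which is zero.
\end{proof}

At an elliptic point, $\omega_{\Sigma,p}$ is free of rank one over $\sO_{\Sigma,p}$, so one of $\eta_a,\eta_b$ generates it. Let $X_b$ be the set of elliptic points where $\eta_b$ is a generator. Let $X_a$ be the set of the other elliptic points.

\subsection{Position of the elliptic points}
Let $X$ be a finite set of points. Then $h^1(\cI_X(t))$ is the dimension of the space of linear relations among the evaluations of $S_t$ at the points of $X$. It is a nonincreasing function of $t$. Restriction to a line missing $X$ gives
\begin{equation}\label{step}
h^1(\cI_X(t-1))\le h^1(\cI_X(t))+\max(t+1,0).
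\end{equation}

For $X_b$ we use a multiplier ideal, as in the classical study of cyclic covers of the plane by Zariski, Esnault and Libgober.

\begin{lem}\label{Xb}
$h^1(\cI_{X_b}(b-4))\le d$.
\end{lem}

\begin{proof}
Let $\mathcal J$ be the multiplier ideal of $\frac12D$. It defines a finite scheme because $D$ is reduced. It is contained in $\cI_{X_b}$ because elliptic points have threshold $1/2$.

Nadel's theorem \cite[Theorem 9.4.8]{L} gives $\HH^1(\mathcal J(t))=0$ when $t+3>d/2$. Hence $h^1(\cI_{X_b}(t_0))=0$ for $t_0=\lfloor d/2\rfloor-2$. Since $b\ge\lfloor d/2\rfloor$, we have $b-4\ge t_0-2$. We conclude by applying \eqref{step} twice.
\end{proof}

This argument fails for $X_a$, since $a$ may be much smaller than $d/2$. We use a polar curve of $\theta_a$ instead.

\begin{lem}\label{polar}
There is a reduced curve of degree $a+1$ that is singular at every point of $X_a$.
\end{lem}

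\begin{proof}
Let $p\in X_a$. If some $\theta_a(\ell)$ were nonzero at $p$, then \eqref{rel} would show that $\eta_b$ generates $\omega_{\Sigma,p}$. So all three coefficients of $\theta_a$ vanish at $p$.

In the chart $z=1$, put $f=F(x,y,1)$ and $v=\theta_a-\theta_a(z)E$. Then $v(p)=0$ and $v(f)=-d\,\theta_a(z)f$. Write $f$ as a unit times a germ $f_0$ which is weighted homogeneous in local coordinates at $p$. We get $v(f_0)=\alpha f_0$ with $\alpha\in\fm_p$.

Let $\xi$ be the weighted Euler field, normalized by $\xi(f_0)=f_0$. The field $v-\alpha\xi$ kills $f_0$, so it is a multiple of the Hamiltonian field of $f_0$. Now $\xi$ vanishes at $p$, and $f_0$ has multiplicity at least three. Therefore the coefficients of $v$ lie in $\fm_p^2$. In other words, the three components of $E\wedge\theta_a$, which are forms of degree $a+1$, are singular at $p$.

These components are not all zero, since $\theta_a\notin SE$. Let $\Gamma$ be their greatest common divisor. By exactness of the Koszul complex, $\theta_a\equiv\Gamma\theta'$ modulo $SE$ for some derivation $\theta'$. Suppose that $P^2$ divides $\Gamma$, with $P$ irreducible. Then $(\Gamma/P)\theta'$ is still tangent to every component of $D$. Subtracting a multiple of $E$, we obtain a nonzero derivation of degree less than $a$ that kills $F$, which is impossible.

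So $\Gamma$ is squarefree. By Bertini's theorem, a general linear combination of the three components is then reduced.
\end{proof}

\begin{lem}\label{Xa}
$h^1(\cI_{X_a}(a-4))\le3a$.
\end{lem}

\begin{proof}
Let $B$ be the curve of lemma \ref{polar}, let $\nu:\widetilde B\to B$ be its normalization, and let $\mathcal A\subset\cI_{X_a}$ be its adjoint ideal. We have the exact sequence
$$0\longrightarrow\sO_{\p^2}(-2)\longrightarrow\mathcal A(a-1)\longrightarrow\nu_*\omega_{\widetilde B}(1)\longrightarrow0.$$
It gives $\HH^1(\mathcal A(a-1))=0$, hence $h^1(\cI_{X_a}(a-1))=0$. We conclude by applying \eqref{step} three times.
\end{proof}

\subsection{Dimension of a family}

\begin{thm}\label{main}
Let $V$ be a family of free curves of degree $d$ whose general member $D$ has exponents $(a,b)$. Then
$$\dim V\le d+3a+8+\sum_{p\ \mathrm{not\ mild}}e_p.$$
If all the singularities of $D$ are quasi-homogeneous, then
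$$\dim V\le\tfrac52d+7+\sum_{p\ \mathrm{not\ mild}}(r_p-1).$$
\end{thm}

\begin{proof}
Let $T\subset T_DV$ be the intersection of the kernels of the $\kappa_p$ over the points $p$ that are not mild. Its codimension is at most the sum of the corresponding $e_p$.

At each elliptic point choose a generator $\sigma_p$ of the socle, and put
$$\alpha_p=\Tr_p(\sigma_p\eta_a),\qquad\beta_p=\Tr_p(\sigma_p\eta_b).$$
Since the trace pairing is perfect, $\Tr_p(\sigma_p\eta)$ is nonzero exactly when $\eta$ generates $\omega_{\Sigma,p}$. Thus $\beta_p\ne0$ on $X_b$, while $\beta_p=0$ and $\alpha_p\ne0$ on $X_a$.

Let $G\in T$. By lemma \ref{local}, $\kappa_p(G)=c_p\sigma_p$ with $c_p\in\C$ at the elliptic points, and $\kappa_p(G)=0$ at all the other singular points. Lemma \ref{residue} gives
$$\sum_{p\in X_b}c_p\beta_p\,u'(p)=0\qquad\text{for all }u'\in S_{b-4}.$$
By lemma \ref{Xb}, the subspace of $T$ on which $c_p=0$ for all $p\in X_b$ has codimension at most $d$. On this subspace, lemma \ref{residue} gives
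$$\sum_{p\in X_a}c_p\alpha_p\,u(p)=0\qquad\text{for all }u\in S_{a-4}.$$
By lemma \ref{Xa}, at most $3a$ further conditions make all the $c_p$ vanish. By \eqref{kernel}, $\dim T\le d+3a+8$.

The second inequality follows from lemma \ref{local} and $2a\le d-1$.
\end{proof}

\begin{cor}\label{completion}
Let $n\ge2$ and $s\ge1$. Consider the free curves whose singularities are quasi-homogeneous, with at most $s$ points that are not mild. Let $d_s(n)$ be the least $d$ such that a general curve of degree $n$ is contained in such a curve of degree $d$. Then
$$\frac{n^2+3n-14}{2s+5}\le d_s(n)\le n^2.$$
\end{cor}

\begin{proof}
The free curves of degree $d$ under consideration form a constructible set. Each of them contains finitely many curves of degree $n$. So for $d=d_s(n)$ some family of them has dimension at least $n(n+3)/2$. Since $r_p\le d$, theorem \ref{main} gives $n(n+3)/2\le(s+\frac52)d+7$. The upper bound is the first example of section \ref{examples}.
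\end{proof}

\section{Curves made of members of a pencil}

In this section $f$ and $g$ span a pencil of curves of degree $n$ whose general member is smooth. We take $g$ smooth and write $f_\lambda=f+\lambda g$.

\subsection{All singular members included}

\begin{lem}\label{iso}
Assume that $g\in J(f_\lambda)$ for general $\lambda$. Then the equation of every singular member is killed by a nonzero derivation of degree one.
\end{lem}

\begin{proof}
By linear algebra there is a derivation $w(\lambda)$ of degree one, depending rationally on $\lambda$, such that $w(\lambda)(f_\lambda)=g=\partial f_\lambda/\partial\lambda$. Suppose that $w$ is regular at $\lambda_0$. Integrating this linear differential equation shows that $f_{\lambda_0}$ is projectively equivalent to the nearby members, so it is smooth. Hence $w$ has a pole at each singular member, and its leading Laurent coefficient kills the equation of that member.
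\end{proof}

\begin{thm}\label{pencil}
Consider the reduced curves of degree $d$ that are set-theoretic unions of members of a pencil as above, including all its singular members. Every family of such curves has dimension at most $d+16$. If $n\ge4$, the pencils are not isotrivial and $k$ members are used, the dimension is at most $k+5$.
\end{thm}

\begin{proof}
There are countably many pairs $(n,k)$, so we may fix one. Note that $k\le d$. For $n\le3$ the pencil depends on at most $16$ parameters, which gives the bound. Assume $n\ge4$.

\smallskip

$\bullet$ Suppose that the pencils are not isotrivial. Fix the $k$ values of $\lambda$ corresponding to the chosen members. By Arakelov's theorem \cite{Ar}, there are only finitely many non-isotrivial curves over $\C(\lambda)$ of a given genus at least two with good reduction outside these values.

An isomorphism between the generic members of two pencils is a birational map $\varphi$ of $\p^2$ compatible with $\lambda$. We claim that $\varphi$ is linear. Let $Y$ be the minimal resolution of the base points of a pencil, let $\Phi$ be a fibre, and let $H$ be the pull-back of a line. Since the general member is smooth, $K_Y+\Phi=(n-3)H$. The space $\HH^0(K_Y+\Phi)$ is a birational invariant of the fibration. So $\varphi$ preserves the complete linear system of curves of degree $n-3\ge1$, which proves the claim.

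Thus the data consisting of $(f,g)$ up to a common scalar, together with the $k$ values, depend on at most $k+8$ parameters. Changes of basis of the pencil account for three of them.

\smallskip

$\bullet$ Suppose that the pencils are isotrivial. Isomorphic smooth plane curves of degree at least four are projectively equivalent. So $g$ is tangent to the $\mathrm{GL}_3$-orbit of $f_\lambda$ for general $\lambda$, that is, $g\in J(f_\lambda)$.

By lemma \ref{iso}, each singular member is invariant under a nonzero vector field on $\p^2$. Up to a scalar, this field depends on $7$ parameters, and each of its irreducible invariant curves depends on at most one. A singular member with $c$ components therefore depends on at most $c+7$ parameters.

There are at least two singular members. Otherwise the monodromy would be trivial, and the invariant cycle theorem, together with $\HH^1(Y,\C)=0$, would make the general member rational. Two singular members, with $c_1$ and $c_2$ components, determine the pencil. So the dimension is at most $(c_1+7)+(c_2+7)+(k-2)\le d+14$.
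\end{proof}

\subsection{No singular member can be omitted}
We now adopt the setting of \cite[Section 2]{V}. We assume that $n\ge2$, that the base locus consists of $n^2$ distinct points, and that all members are reduced. Let $D_k$ be a union of $k\ge2$ members. We use two facts proved there:
\begin{itemize}
\item the derivation $\delta=(\nabla f\wedge\nabla g)\cdot\nabla$, of degree $2n-2$, has coprime coefficients, and defines a section of $\cT_{D_k}(2n-2)$ with a finite zero scheme $Z$;
\item the curve $D_2$ is not free.
\end{itemize}
The next proof applies Macaulay duality to the Kodaira--Spencer class of the pencil, a standard tool from infinitesimal variations of Hodge structure.

\begin{thm}\label{three}
If $D_k$ is free, it contains all the singular members of the pencil.
\end{thm}

\begin{proof}
Suppose that a singular member $C_0$ is omitted. Its singular points are not base points, so they lie off $D_k$. Near them $Z$ is defined by the coefficients of $\delta$, which belong to the Jacobian ideal of $C_0$. Hence $Z$ contains the Jacobian scheme of $C_0$.

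Write $\delta=h_1\theta_a+h_2\theta_b$. The scheme $Z=\{h_1=h_2=0\}$ is finite and nonempty, so $h_1$ and $h_2$ are coprime and have positive degrees. Thus $a,b\le2n-3$. Since $a+b=kn-1$, this forces $k=3$, and then $\deg h_1+\deg h_2=n-3$. Therefore
\begin{equation}\label{small}
\tau(C_0)\le\operatorname{length}Z\le(n-3)^2/4.
\end{equation}

Write the three members as $P$, $Q$ and $P+Q$. A derivation $\theta$ killing their product satisfies
$$\theta P=AP,\qquad\theta Q=BQ,\qquad\theta(P+Q)=C(P+Q),\qquad A+B+C=0.$$
Then $(A-C)P=(C-B)Q$. So $A-C=h(\theta)Q$ and $C-B=h(\theta)P$, where $h$ is $S$-linear and lowers degrees by $n+1$. If $h(\theta)=0$, then $\theta$ kills $P$ and $Q$, so it is a multiple of $\delta$. Hence $h(\theta_a)\neq0$. From $h(\delta)=0$ and a comparison of degrees, $(h(\theta_a),h(\theta_b))$ is a nonzero scalar multiple of $(h_2,-h_1)$.

\smallskip

Let $\theta$ be $\theta_a$ or $\theta_b$, and let $N$ be the base locus. Along $N$ the field $\theta$ is killed by $dP$ and $dQ$, so it equals $uE$ for some $u\in\HH^0(\sO_N(\deg\theta-1))$. The class of $u$ in $\HH^1_*(\cI_N)$ is killed by $x$, $y$ and $z$. Since $N$ is a complete intersection of type $(n,n)$, the socle of this module lies in degree $2n-3$. But $\deg u\le2n-4$, so $u$ is the restriction of a form. We obtain
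$$\theta=uE+P\theta'+Q\theta''.$$

Put $P_\mu=P+\mu Q$. Computing $\theta(P_\mu)$ modulo $P_\mu$ in two ways, we find
$$\mu(\mu-1)h(\theta)Q^2\equiv Q\cdot(\theta''-\mu\theta')(P_\mu).$$
We may cancel $Q$, which is coprime to $P_\mu$. For general $\mu$, both $h_1Q$ and $h_2Q$ therefore vanish in $R=S/J(P_\mu)$.

\smallskip

The algebra $R$ is Artinian Gorenstein with socle in degree $3n-6$. Choose $q\in J(P_\mu)_{n-1}$ vanishing at no point of $Z$. The complete intersection $S/(h_1,h_2,q)$ has its socle in degree $2n-7$. So every form of degree $2n-6$ lies in $(h_1,h_2,q)$, and it kills $Q$ in $R$. By Gorenstein duality, $Q=0$ in $R$.

Thus the whole pencil lies in the Jacobian ideal of its general member. By lemma \ref{iso}, $C_0$ has a Jacobian syzygy of degree one. By \cite{dPW}, a reduced curve of degree $n$ whose smallest Jacobian syzygy has degree $r$ has total Tjurina number at least $(n-1)(n-1-r)$. Hence $\tau(C_0)\ge(n-1)(n-2)$, which contradicts \eqref{small}.
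\end{proof}

\begin{rmk}
The Milnor numbers of the members add up to $3(n-1)^2$. A reduced curve of degree $n$ has total Milnor number at most $(n-1)^2$, with equality only for concurrent lines. So if $D_3$ is free, each of its three members is a union of concurrent lines, and $Z$ is empty by the main theorem of \cite{V}. This answers the question on $k=3$ raised there.
\end{rmk}

\begin{cor}\label{cubic}
Let $n\ge7$. If a general curve of degree $n$ is one of the members of a free curve $D_k$, then $k\ge n(n+3)/2-5$.
\end{cor}

\begin{proof}
By the proof of theorem \ref{pencil}, the members of isotrivial pencils depend on at most $2(n+7)+1$ parameters. This is less than $n(n+3)/2$, so the pencil is not isotrivial. Theorems \ref{three} and \ref{pencil} then give $n(n+3)/2\le k+5$.
\end{proof}

\section{Arbitrary singularities}

At a point that is not mild, the image of $\kappa_p$ need not lie in the socle. The relations of lemma \ref{residue} then involve jets of $u$ and $u'$, and our vanishing statements are too weak to separate these jets. This happens already for ordinary points of multiplicity five. We have not been able to prove the following statement.

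\begin{cnj*}
There is a constant $c$ such that every family of free complex plane curves of degree $d$ has dimension at most $cd$.
\end{cnj*}

\section{Examples}\label{examples}

\begin{itemize}
\item \textbf{A smooth curve and its tangents through a point} (a construction of the kind studied in \cite{DIPS}). Let $C=\{f=0\}$ be smooth of degree $n\ge2$, with $p=(0:0:1)$ in general position. Let $D$ be the union of $C$ and its $t=n(n-1)$ tangent lines through $p$, so that $d=n^2$. Its singularities are $t$ concurrent lines at $p$, together with $t$ tacnodes and $t(n-2)$ nodes. Thus $\tau(D)=(t-1)^2+t(n+1)$.

The derivation $f\partial_z$ is tangent to $D$. Modulo $E$, it gives a section of $\cT_D(n)$ which vanishes on no curve. Its zero scheme has length
$$c_2(\cT_D(n))=(d-1)^2-\tau(D)-n(d-1-n)=0.$$
So $\cT_D$ is an extension of line bundles, and $D$ is free. This proves the upper bound in corollary \ref{completion}. These curves depend on more than $d/2$ parameters, so linear growth in theorem \ref{main} is attained with a single point that is not mild.

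\smallskip

\item \textbf{Lefschetz pencils}. Place a smooth curve of degree $n\ge2$ in a Lefschetz pencil and add the $3(n-1)^2$ nodal members. The result is free by \cite{V}. By corollary \ref{cubic}, for a general curve this number of members is optimal up to a factor $6+o(1)$.

\smallskip

\item \textbf{Positive characteristic}. Derivations whose coefficients are Frobenius powers are familiar from arrangements over finite fields \cite{Z}. They show that the conjecture fails over an algebraically closed field of any characteristic $p>0$.

Let $A,B\in S_e^3$ be general, with $e\ge1$. Put $M=A\wedge B$ and
$$F=xM_0^p+yM_1^p+zM_2^p,\qquad d=2pe+1.$$
Then $\nabla F=(M_0^p,M_1^p,M_2^p)$ has finitely many zeros, so $F$ is reduced. By the Hilbert--Burch theorem, its syzygies are freely generated by $(A_i^p)_i$ and $(B_i^p)_i$. The curve is therefore free with exponents $(pe,pe)$.

The curve determines the plane $\langle A,B\rangle\subset S_e^3$. We obtain a family of dimension $3(e+1)(e+2)-4$, which is asymptotic to $3d^2/(4p^2)$.
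\end{itemize}

\end{document}
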